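# A Direct Proof of the Montgomery-Smith–Saab Theorem on 1-Summing Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery-Smith and Saab proved that, when $X$ is an $\mathcal L_\infty$-space, a bounded operator $T:X\hat\otimes_\epsilon Y\to Z$ is 1-summing exactly when its associated operator $T^\#:X\to\Pi_1(Y,Z)$ is 1-summing. We deduce this theorem from the definitions and the Hahn–Banach theorem, using neither integral operators nor measures. For an $\mathcal L_{\infty,\lambda}$-space the proof gives $\pi_1(T^\#)\le\pi_1(T)\le\lambda\pi_1(T^\#)$. We also show that the theorem fails for every Banach space $X$ that is not an $\mathcal L_\infty$-space.

## Introduction

Let $X$, $Y$ and $Z$ be Banach spaces. A bounded operator $T$ from the injective tensor product $X\hat\otimes_\epsilon Y$ to $Z$ can be studied one variable at a time, through the operator $T^\#$ defined by $T^\#x(y)=T(x\otimes y)$. For $X=C(\Omega)$, Swartz [10] showed that $T$ is 1-summing if and only if $T^\#:X\to\Pi_1(Y,Z)$ is 1-summing. Smith [7] treated spaces of continuous affine functions on a Choquet simplex. Montgomery-Smith and Saab [3, Theorem 5] then obtained the equivalence for all $\mathcal L_\infty$-spaces. Our purpose is to give a short and elementary proof of their theorem.

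In [3], the passage from $T^\#$ to $T$ rests on four results:

- the theorem of Stegall and Retherford [9] that 1-summing operators on an $\mathcal L_\infty$-space are integral;
- the corresponding fact for operators with values in a $C(K)$-space [8];
- a description of the integral operators on $X\hat\otimes_\epsilon Y$ [3, Theorem 2];
- Grothendieck's characterization of 1-summing operators as those that become integral when the range is enlarged [1].

This is the only proof for general $\mathcal L_\infty$-spaces that we know of. Among later related papers, Villanueva [11] studies integral operators on injective tensor products, Popa [6] and Muñoz, Oja and Piñeiro [4] extend Swartz's theorem to $(r,q)$-summing operators, and Pérez-García and Villanueva [5] treat multiple summing operators and give a multilinear characterization of $\mathcal L_\infty$-spaces.

Our proof needs none of the four results. The 1-summing inequality involves only finitely many tensors at a time. We expand these along an $\ell_\infty^n$-basis of a subspace of $X$, and apply the definition of the 1-summing norm once in $Y$ and once in $X$. Reducing to $\ell_\infty^n$ is the standard local method of Lindenstrauss and Pełczyński [2], and the sum $\sum_i\pi_1(T^\#x_i)$ that appears is a finite version of the variation of the representing measure used by Swartz. We have not seen this proof in print, although it is short enough that specialists may know it.

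Finally, an example with $X=\ell_2$ in [3, Theorem 8] shows that some hypothesis on $X$ is needed. We shall construct such an example for every $X$ that is not an $\mathcal L_\infty$-space. The proof of the main theorem does not depend on this construction.

## I. Definitions and Preliminaries

The scalars may be real or complex. For a finite family $(v_k)$ in a Banach space $V$, put
$$
w\big((v_k)\big)=\sup\Big\{\sum_k|v^*(v_k)|:\ v^*\in V^*,\ \|v^*\|\le1\Big\}.
$$
An operator $U:V\to W$ is **1-summing** if
$$
\pi_1(U)=\sup\Big\{\sum_k\|Uv_k\|:\ w\big((v_k)\big)\le 1\Big\}
$$
is finite. These operators form the Banach space $\Pi_1(V,W)$, with norm $\pi_1$.

The **injective tensor product** $X\hat\otimes_\epsilon Y$ is the completion of $X\otimes Y$ for the norm
$$
\|u\|_\epsilon=\sup\big\{|(x^*\otimes y^*)(u)|:\ \|x^*\|\le1,\ \|y^*\|\le1\big\}.
$$
When we call $T^\#:X\to\Pi_1(Y,Z)$ 1-summing, we mean that every $T^\#x$ belongs to $\Pi_1(Y,Z)$, and that $T^\#$ is 1-summing for the norm $\pi_1$ on that space.

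We call $X$ an **$\mathcal L_{\infty,\lambda}$-space** if each of its finite dimensional subspaces lies in a subspace $E\subset X$ for which there are an $n$ and an isomorphism $A:\ell_\infty^n\to E$ with $\|A\|\,\|A^{-1}\|\le\lambda$. An **$\mathcal L_\infty$-space** is an $\mathcal L_{\infty,\lambda}$-space for some $\lambda$.

We record two standard formulas for $w$.

**Proposition 1.** *For finite families $(v_k)$ in $V$ and $(u_k)$ in $X\otimes Y$,*
$$
w\big((v_k)\big)=\sup\Big\{\Big\|\sum_k a_kv_k\Big\|:\ |a_k|\le1\Big\},\tag{1}
$$
$$
w\big((u_k)\big)=\sup\Big\{\sum_k|(x^*\otimes y^*)(u_k)|:\ \|x^*\|\le1,\ \|y^*\|\le1\Big\}.\tag{2}
$$

**Proof:** For scalars $t_k$ we have $\sum_k|t_k|=\sup_{|a_k|\le1}|\sum_k a_kt_k|$. Inserting this in the definition of $w$ and interchanging the suprema gives (1). For (2), insert the definition of $\|\cdot\|_\epsilon$ in (1) and interchange them back. ∎

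## II. 1-Summing Operators

We begin with the implication that holds for every $X$. It is noted in [3], where the reader is referred to Swartz's argument.

**Theorem 2.** *Let $X$, $Y$ and $Z$ be Banach spaces. If $T:X\hat\otimes_\epsilon Y\to Z$ is 1-summing, then so is $T^\#:X\to\Pi_1(Y,Z)$, and $\pi_1(T^\#)\le\pi_1(T)$.*

**Proof:** Let $x_1,\dots,x_n\in X$. For each $i$, let $(y_{ik})_k$ be a finite family in $Y$ with $w\big((y_{ik})_k\big)\le1$. If $\|x^*\|\le 1$ and $\|y^*\|\le1$, then
$$
\sum_{i,k}|x^*(x_i)|\,|y^*(y_{ik})|\le\sum_i|x^*(x_i)|\le w\big((x_i)\big).
$$
By (2), $w\big((x_i\otimes y_{ik})_{i,k}\big)\le w\big((x_i)\big)$, and so
$$
\sum_i\sum_k\|T^\#x_i(y_{ik})\|\le\pi_1(T)\,w\big((x_i)\big).
$$
Taking the supremum over each of the $n$ families separately gives
$$
\sum_i\pi_1(T^\#x_i)\le\pi_1(T)\,w\big((x_i)\big).
$$
The case $n=1$ shows that $T^\#$ takes its values in $\Pi_1(Y,Z)$, and the general case is the required estimate. ∎

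We can now prove the theorem of Montgomery-Smith and Saab.

**Theorem 3.** *Let $X$ be an $\mathcal L_{\infty,\lambda}$-space, let $Y$ and $Z$ be Banach spaces, and let $T:X\hat\otimes_\epsilon Y\to Z$ be a bounded linear operator. Then $T$ is 1-summing if and only if $T^\#:X\to\Pi_1(Y,Z)$ is 1-summing, and in that case*
$$
\pi_1(T^\#)\le\pi_1(T)\le\lambda\,\pi_1(T^\#).
$$

**Proof:** In view of Theorem 2, we assume that $T^\#$ is 1-summing and must show that
$$
\sum_{k=1}^m\|Tu_k\|\le\lambda\,\pi_1(T^\#)\,w\big((u_k)\big)\tag{3}
$$
for all $u_1,\dots,u_m\in X\hat\otimes_\epsilon Y$. Both sides are continuous in $(u_1,\dots,u_m)$, so we may take the $u_k$ in $X\otimes Y$. They then lie in $E\otimes Y$ for some subspace $E\subset X$ with an isomorphism $A:\ell_\infty^n\to E$, which we scale so that $\|A^{-1}\|=1$ and $\|A\|\le\lambda$.

Let $x_i=Ae_i$ be the images of the unit vectors, and write
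$$
u_k=\sum_{i=1}^n x_i\otimes y_{ik}.
$$
By (1), $w\big((x_i)\big)=\|A\|\le\lambda$. The coordinate functionals of the basis $(x_i)$ have norm at most $\|A^{-1}\|=1$, so they extend to functionals $x_i^*$ in the unit ball of $X^*$. Since $y^*(y_{ik})=(x_i^*\otimes y^*)(u_k)$ for every $y^*\in Y^*$, formula (2) gives $w\big((y_{ik})_k\big)\le w\big((u_k)\big)$ for each $i$. Therefore
$$
\sum_k\|Tu_k\|
\le\sum_i\sum_k\|T^\#x_i(y_{ik})\|
\le\sum_i\pi_1(T^\#x_i)\,w\big((u_k)\big)
\le\lambda\,\pi_1(T^\#)\,w\big((u_k)\big).
$$
This is (3). ∎

**Remark 4.** The boundedness of $T$ was used only to pass to the completion. Given any 1-summing operator $S:X\to\Pi_1(Y,Z)$, the same computation proves (3) for the linear map on $X\otimes Y$ defined by $T(x\otimes y)=Sx(y)$. The case $m=1$ then shows that this map is bounded. Hence, for an $\mathcal L_{\infty,\lambda}$-space $X$, the correspondence $T\mapsto T^\#$ is an isomorphism of $\Pi_1(X\hat\otimes_\epsilon Y,Z)$ **onto** $\Pi_1(X,\Pi_1(Y,Z))$. It is an isometry if $X$ is an $\mathcal L_{\infty,\lambda}$-space for every $\lambda>1$, as is the case for $C(\Omega)$.

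## III. Counterexamples for All Other Spaces

An operator $S:X\to F$ is **integral** if the linear functional on $X\otimes F^*$ given by $\tau(x\otimes f^*)=f^*(Sx)$ is bounded for the injective norm. In this section only, we use the following theorem of Stegall and Retherford [9, p. 477]: *if every 1-summing operator from $X$ into every Banach space is integral, then $X$ is an $\mathcal L_\infty$-space.*

For a non-integral 1-summing operator $S$, the functional $\tau$ is not itself a counterexample, because it is unbounded. We shall make a bounded operator out of its normalized restrictions.

**Theorem 5.** *Suppose that $X$ is not an $\mathcal L_\infty$-space. Then there are a Banach space $Y$ and a bounded operator $T:X\hat\otimes_\epsilon Y\to c_0$ such that $T^\#:X\to\Pi_1(Y,c_0)$ is 1-summing but $T$ is not. In fact, $T$ maps a subspace isomorphically onto $c_0$.*

**Proof:** Choose a 1-summing operator $S:X\to F$ whose functional $\tau$ is unbounded. If $G\subset F^*$ is finite dimensional, the Hahn–Banach theorem shows that $X\otimes_\epsilon G$ is isometrically a subspace of $X\otimes_\epsilon F^*$. The functional $\tau$ is bounded on this subspace. Indeed, if $(g_j)$ is a basis of $G$ with coordinate functionals $g_j^*$, and $u=\sum_j x_j\otimes g_j$, then $\|x_j\|\le\|g_j^*\|\,\|u\|_\epsilon$.

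Every element of $X\otimes F^*$ lies in one of these subspaces. We can therefore choose finite dimensional spaces $G_n\subset F^*$, for $n\ge1$, such that the norm $M_n$ of $\tau$ on $X\otimes_\epsilon G_n$ satisfies $2^n\le M_n<\infty$.

Let $Y$ be the $c_0$-sum of the $G_n$, with coordinate projections $P_n$. Define $T$ on $X\otimes Y$ by
$$
T(x\otimes y)=\sum_{n\ge1}M_n^{-1}\,(P_ny)(Sx)\,e_n ,
$$
where $(e_n)$ is the unit vector basis of $c_0$. The $n$-th coordinate of $Tu$ is $M_n^{-1}\tau\big((\mathrm{id}\otimes P_n)u\big)$, which has modulus at most $\|u\|_\epsilon$. Thus $T$ extends to $X\hat\otimes_\epsilon Y$ with $\|T\|\le1$.

The formula for $T$ expresses $T^\#x$ as a sum of operators of rank at most one, the $n$-th having norm at most $2^{-n}\|Sx\|$. For such operators $\pi_1$ equals the operator norm, so $\pi_1(T^\#x)\le\|Sx\|$. As $S$ is 1-summing, so is $T^\#$.

Now pick $u_n\in X\otimes G_n\subset X\otimes Y$ with $\tau(u_n)=M_n$ and $\|u_n\|_\epsilon\le2$. Then $Tu_n=e_n$. If $\|x^*\|\le 1$ and $\|y^*\|\le1$, then
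$$
\sum_n|(x^*\otimes y^*)(u_n)|\le2\sum_n\big\|y^*|_{G_n}\big\|\le2,
$$
because $Y^*$ is the $\ell_1$-sum of the $G_n^*$. By (2), $w\big((u_n)_{n\le N}\big)\le2$, whereas $\sum_{n\le N}\|Tu_n\|=N$. Hence $T$ is not 1-summing.

Finally, (1) shows that for every finitely supported scalar sequence $(a_n)$,
$$
\max_n|a_n|=\Big\|T\sum_n a_nu_n\Big\|\le\Big\|\sum_n a_nu_n\Big\|_\epsilon\le2\max_n|a_n| .
$$
So $T$ maps the closed linear span of the $u_n$ isomorphically onto $c_0$. ∎

## Concluding Remarks

**Remark 6.** Theorems 3 and 5 together characterize the $\mathcal L_\infty$-spaces. They are exactly the Banach spaces $X$ such that, for all $Y$ and $Z$, a bounded operator $T:X\hat\otimes_\epsilon Y\to Z$ is 1-summing whenever $T^\#:X\to\Pi_1(Y,Z)$ is 1-summing.

**Remark 7.** Let $X$ be an $\mathcal L_\infty$-space and let $S:X\to F$ be 1-summing. Apply Remark 4 with $Y=F^*$ and with $Z$ the scalar field, so that $\Pi_1(Y,Z)=F^{**}\supset F$. The conclusion is that $S$ is integral. Thus the half of the Stegall–Retherford theorem from which the proof in [3] starts is a special case of the computation in Theorem 3.
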